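\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{mainthm}{Theorem~\ref{main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}

\title{Sums of Squares and Surface Homeomorphisms\\ That Extend to No Handlebody}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jorgensen proved, for a range of genera $g\ge3$ and levels $k\ge2$, that some homeomorphism at level exactly $k$ of the Johnson filtration has no nonzero power that extends to a handlebody. We give a short proof that works for all $g\ge2$ and $k\ge2$. The examples are built from explicit commutators of separating Dehn twists, and the obstruction is a sum of squares. For $g\ge3$ the level can also be prescribed in the mapping class group of the closed surface.
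\end{abstract}

\chapter{Introduction}

A closed orientable surface of positive genus bounds a handlebody in infinitely many ways. Each of these singles out the homeomorphisms of the surface that extend to the inside. The Johnson filtration sorts homeomorphisms by an algebraic criterion instead: the deeper one lies, the larger the nilpotent quotient of the fundamental group on which it looks like the identity. Jorgensen \cite{Jor} and, independently, Hain \cite{Hain} showed that no amount of this algebraic triviality forces a homeomorphism to extend.

The difficulty is to rule out all handlebodies at once. Both authors do so by showing that the classes which extend fill only a thin part of a space attached to the filtration. We write down the examples directly, and rule out all handlebodies by showing that one quadratic expression is positive.

\section{Preliminaries}\label{sec:prelim}

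Throughout, $\Sigma$ is a closed oriented surface of genus $g\ge2$. We put $V=H^1(\Sigma;\R)$ and write $\omega$ for the cup product form on $V$. For $u\in V$, let $u^\perp=\{v\in V:\omega(u,v)=0\}$.

\begin{definition}
A \emph{handlebody bounded by $\Sigma$} is a handlebody $\h$ together with an identification of $\partial\h$ with $\Sigma$. A homeomorphism of $\Sigma$ \emph{extends} to $\h$ if it is the restriction of a homeomorphism of $\h$.
\end{definition}

An isotopy of $\Sigma$ can be absorbed in a collar, so this property depends only on the isotopy class. The \emph{Lagrangian} of $\h$ is the image $L\subset V$ of $H^1(\h;\R)$. It has dimension $g$, and $\omega$ vanishes on it because $H^2(\h;\R)=0$.

\section{An introductory example}

The following piece of linear algebra is the pattern for the proof.

\begin{ex}
Suppose that $w_1,\dots,w_N$ span $V$, and let $Av=\sum_i\omega(w_i,v)w_i$. Then $\omega(Av,v)=\sum_i\omega(w_i,v)^2>0$ for $v\ne0$. Hence $A$ preserves the Lagrangian of no handlebody.
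\end{ex}

Our homeomorphisms act trivially on $V$. Operators of this shape will appear when the coefficients of $V$ are deformed.

\section{A model for $\Sigma$ and a family of twists}\label{sec:model}

Fix a disk $D\subset\Sigma$ and a basepoint on $\partial D$. Let $\Sigma_1$ be $\Sigma$ with the interior of $D$ removed, and let $\Mod(\Sigma,D)$ be the mapping class group relative to $D$. We use the same letter for a homeomorphism, its class, and the automorphism it induces on $\pi=\pi_1(\Sigma_1)$. Commutators are $[x,y]=xyx^{-1}y^{-1}$.

The group $\pi$ is free on a standard basis $a_1,b_1,\dots,a_g,b_g$ with boundary word $\prod[a_p,b_p]$. The homology classes $\alpha_p,\beta_p$ of these loops form a symplectic basis. We identify $V$ with $\Hom(\pi,\R)$. The image of the standard basis under a mapping class will be called a \emph{geometric basis}. In every geometric basis,
\begin{equation}\label{eq:cup}
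\omega(u,v)=\sum_{p=1}^g\big(u(a_p)v(b_p)-u(b_p)v(a_p)\big).
\end{equation}

Let $(\xi_1,\eta_1),\dots,(\xi_N,\eta_N)$ be the pairs
\[
(\alpha_p,\beta_p),\qquad(\alpha_p,\beta_p+\gamma),\qquad(\alpha_p+\gamma,\beta_p),
\]
where $1\le p\le g$ and $\gamma$ runs over the $\alpha_q$ and $\beta_q$ with $q>p$. An alternating form that vanishes on all these pairs vanishes on every pair of basis vectors. Therefore
\begin{equation}\label{eq:span}
\text{if $u,v\in V$ are independent, then }u(\xi_i)v(\eta_i)-u(\eta_i)v(\xi_i)\ne0\text{ for some }i.
\end{equation}

Each pair has intersection number $1$, so it begins a symplectic basis. The map $\Mod(\Sigma,D)\to\mathrm{Sp}(2g,\z)$ is onto \cite[Theorem~6.4]{FM}. So for each $i$ we may choose a geometric basis whose first two members $a,b$ represent $\xi_i,\eta_i$. Let $T_i$ be the Dehn twist about the curve cutting off the handle of $a$ and $b$, in the direction for which
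\begin{equation}\label{eq:twist}
T_i(a)=sas^{-1},\qquad T_i(b)=sbs^{-1},\qquad s=[a,b].
\end{equation}
It fixes the other members of the chosen basis. Our examples come from the sequence
\begin{equation}\label{eq:f}
f_0=T_1T_2\cdots T_N,\qquad f_{r+1}=\prod_{i=1}^N\big[T_i,[T_i,f_r]\big].
\end{equation}

\chapter{The mapping class group and its Johnson filtration}

\section{The filtration}

The lower central series of a group $G$ is given by $G_1=G$ and $G_{k+1}=[G,G_k]$.

\begin{definition}
$\J(k)$ is the subgroup of $\Mod(\Sigma,D)$ that acts trivially on $\pi/\pi_k$. Its image in the mapping class group $\Mod(\Sigma)$ of the closed surface is $\J_0(k)$.
\end{definition}

The indexing is that of \cite{Jor}, so the Torelli group is $\J(2)$. The one general fact that we need about the filtration is Andreadakis's inclusion \cite{And}:
\begin{equation}\label{eq:and}
[\J(k),\J(l)]\subset\J(k+l-1).
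\end{equation}
By \eqref{eq:twist} each $T_i$ lies in $\J(3)$, and hence
\begin{equation}\label{eq:depth}
f_r\in\J(4r+3).
\end{equation}

\begin{problem}
For which $g$ and $k$ does $\J(k)-\J(k+1)$ contain a homeomorphism none of whose nonzero powers extends to a handlebody?
\end{problem}

In unpublished work, Casson and Johannson--Johnson found elements of the Torelli group that extend to no handlebody; see \cite{LR}. Jorgensen's main theorem gives a positive answer for
\[
g\ge7,\ k\ge2;\qquad g=5,6,\ k\ge3;\qquad g=4,\ k\ge4;\qquad g=3,\ k\ge6.
\]
His proof applies Sard's theorem to a vector bundle over the Lagrangian Grassmannian. It draws on the Morita--Heap homomorphisms, Hain's generation theorem for the Johnson image, and rank estimates from pure braid groups. Hain's proof \cite{Hain} uses relative weight filtrations, whose existence comes from Hodge theory or Galois theory. According to \cite{Jor}, it also covers $(g,k)=(3,5)$ and $(4,3)$.

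Later Maher and Schleimer \cite{MS} found, for $g\ge2$, elements in every term of the filtration that act loxodromically on the compression body graph. No nonzero power of such an element extends to a handlebody. Their proof rests on the Masur--Minsky theory of the curve complex.

\section{Statement of results}

We prove Jorgensen's theorem without its restrictions on $(g,k)$.

\begin{mainthm}
For all $g\ge2$ and $k\ge2$ there is an $f\in\J(k)-\J(k+1)$ such that, for every $n\ne0$, the power $f^n$ extends to no handlebody bounded by $\Sigma$.
\end{mainthm}

Theorem~\ref{closed} adds that for $g\ge3$ the same holds for the filtration $\J_0$.

Our tool is a one-variable form $M_u$ of the Magnus representation, defined in Chapter~\ref{ch:magnus}. The proof has two main steps. First, if $f$ extends to a handlebody with Lagrangian $L$, and $u\in L$, then the leading term of $M_u(f)$ preserves $L$ (Section~\ref{sec:extend}). Second, the leading term of $M_u(f_r)$ gives a sum of squares which forbids this (Section~\ref{sec:positive}). An adjustment of the level (Section~\ref{sec:level}) then finishes the proof.

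The first step is a metabelian counterpart of Jorgensen's obstruction by Johnson homomorphisms. As in \cite{Jor}, additivity of the obstruction takes care of powers. The second step, with the recursion \eqref{eq:f}, appears to be new.

\chapter{The Magnus representation}\label{ch:magnus}

The material of this chapter is known, and we include the short proofs. In particular, Lemma~\ref{lem:twist} is the lowest-order part of the formula of Suzuki \cite{Suz} and Church--Pixton \cite[Proposition~4.1]{CP} that expresses a separating twist as a transvection.

\section{Cocycles}

Let $R=\R[[t]]$. Fix $u\in V$ and put $\chi(x)=e^{tu(x)}\in R$ for $x\in\pi$.

\begin{definition}
A \emph{$u$-cocycle} is a map $c:\pi\to R$ with $c(xy)=c(x)+\chi(x)c(y)$. The $R$-module of $u$-cocycles is denoted by $Z_u$.
\end{definition}

Equivalently, $x\mapsto\left(\begin{smallmatrix}\chi(x)&c(x)\\0&1\end{smallmatrix}\right)$ is a homomorphism. So a cocycle on a free group is determined by its values on a free basis, and these values are arbitrary. Multiplying matrices gives
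\begin{align}
c(xyx^{-1})&=\chi(x)c(y)-(\chi(y)-1)c(x),\label{eq:conj}\\
c([x,y])&=(\chi(x)-1)c(y)-(\chi(y)-1)c(x).\label{eq:comm}
\end{align}
Setting $t=0$ turns $c$ into a homomorphism $\bar c\in V$. We identify $Z_u$ with $R^{2g}$, and $V$ with $\R^{2g}$, by evaluating on the standard basis.

Elements of $\J(2)$ fix $\chi$. Thus
\[
M_u(f)c=c\circ f^{-1}
\]
defines a representation $M_u:\J(2)\to\mathrm{GL}(Z_u)=\mathrm{GL}_{2g}(R)$.

\section{Leading terms}

For $m\ge1$ and $A\in\mathrm{End}(V)$, possibly zero, we write $M=1+t^mA+\cdots$ for congruence modulo $t^{m+1}$. This says that for each $c\in Z_u$,
\begin{equation}\label{eq:lead}
Mc-c=t^md\quad\text{for a cocycle $d$ with}\quad\bar d=A\bar c.
\end{equation}
In this form the condition can be checked on any free basis of $\pi$.

Suppose that $M=1+t^mA+\cdots$ and $M'=1+t^lB+\cdots$. Then
\begin{equation}\label{eq:rules}
\begin{aligned}
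M^n&=1+t^m\,nA+\cdots&&(n\in\z),\\
MM'&=1+t^m(A+B)+\cdots&&(\text{if }l=m),\\
[M,M']&=1+t^{m+l}(AB-BA)+\cdots.
\end{aligned}
\end{equation}
The last rule follows from $[M,M']-1=(MM'-M'M)M^{-1}M'^{-1}$.

\begin{lemma}\label{lem:twist}
For each $i$ there is a $w_i\in u^\perp$ such that
\[
M_u(T_i)=1+t^2E_i+\cdots,\qquad E_iv=\omega(w_i,v)\,w_i,
\]
and $\omega(w_i,v)=u(\xi_i)v(\eta_i)-u(\eta_i)v(\xi_i)$ for all $v\in V$.
\end{lemma}

\begin{proof}
Work in the geometric basis of \eqref{eq:twist}. Let $w_i$ agree with $u$ on $a$ and $b$ and vanish on the other basis elements. The formula for $\omega(w_i,v)$ is \eqref{eq:cup}, and taking $v=u$ shows that $w_i\in u^\perp$.

Let $c\in Z_u$. By \eqref{eq:comm}, $c(s)\equiv t\,\omega(w_i,\bar c)$ modulo $t^2$. Also $\chi(s)=1$ and $c(s^{-1})=-c(s)$. For $x\in\{a,b\}$, formula \eqref{eq:conj} now gives
\[
c(T_i^{-1}x)-c(x)=c(s^{-1}xs)-c(x)=(\chi(x)-1)c(s)\equiv t^2\omega(w_i,\bar c)\,w_i(x)\pmod{t^3}.
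\]
For the other basis elements, the first and last expressions are both zero.
\end{proof}

\chapter{Handlebodies and $M_u$}

\section{Leading terms of homeomorphisms that extend}\label{sec:extend}

\begin{proposition}\label{prop:extend}
Suppose that $f\in\J(2)$ extends to a handlebody $\h$ with Lagrangian $L$. If $u\in L$ and $M_u(f)=1+t^mA+\cdots$, then $A(L)\subset L$.
\end{proposition}

\begin{proof}
Let $K$ be the kernel of the surjection $\pi\to\pi_1(\h)$. Then $L$ consists of the elements of $V$ that vanish on $K$. Since $f$ extends, $f(K)=K$.

Let $v\in L$. Both $u$ and $v$ factor through the free group $\pi_1(\h)$. Take the $u$-cocycle of this group that agrees with $v$ on a free basis, and pull it back to $c\in Z_u$. Then $\bar c=v$, and both $c$ and $c\circ f^{-1}$ vanish on $K$. So the cocycle $d$ of \eqref{eq:lead} vanishes on $K$, and $Av=\bar d$ lies in $L$.
\end{proof}

\section{Positive homeomorphisms}\label{sec:positive}

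\begin{definition}
Let $u\in V$ be nonzero. An operator $A\in\mathrm{End}(V)$ is \emph{$u$-positive} if $\omega(Av,v)\ge0$ for all $v\in V$, with strict inequality for $v\in u^\perp-\R u$. A homeomorphism $f\in\J(2)$ is \emph{$u$-positive} if $M_u(f)=1+t^mA+\cdots$ for some $m\ge1$ and some $u$-positive $A$.
\end{definition}

\begin{corollary}\label{cor:positive}
Let $\h$ have Lagrangian $L$. If $f$ is $u$-positive for some nonzero $u\in L$, then no nonzero power of $f$ extends to $\h$.
\end{corollary}

\begin{proof}
Since $g\ge2$, there is a $v\in L-\R u$, and it lies in $u^\perp$. We have $M_u(f^n)=1+t^m\,nA+\cdots$. If $f^n$ extends, then $nAv\in L$ by Proposition~\ref{prop:extend}. Hence $n\,\omega(Av,v)=0$, which forces $n=0$.
\end{proof}

\begin{theorem}\label{thm:positive}
Each $f_r$ is $u$-positive for every nonzero $u\in V$. Consequently no nonzero power of $f_r$ extends to any handlebody.
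\end{theorem}

\begin{proof}
Fix $u\ne0$. Call real numbers $\lambda_1,\dots,\lambda_N$ \emph{admissible} if they are all nonnegative and $\lambda_i>0$ whenever $w_i\notin\R u$.

For admissible $\lambda_i$, the operator $A=\sum\lambda_iE_i$ is $u$-positive. Indeed,
\[
\omega(Av,v)=\sum_{i=1}^N\lambda_i\,\omega(w_i,v)^2\ge0.
\]
If $v\in u^\perp-\R u$, then \eqref{eq:span} and Lemma~\ref{lem:twist} give an $i$ with $\omega(w_i,v)\ne0$. This $w_i$ is not a multiple of $u$, because $\omega(u,v)=0$. So the $i$th term is positive.

It remains to show that
\[
M_u(f_r)=1+t^{4r+2}A+\cdots,\qquad A=\sum\lambda_iE_i,
\]
with admissible $\lambda_i$. For $r=0$ this holds with all $\lambda_i=1$. Assume it for $r$. From $E_iv=\omega(w_i,v)w_i$ we get $E_i^2=0$ and $E_iAE_i=-\omega(Aw_i,w_i)E_i$. By \eqref{eq:rules}, $M_u(f_{r+1})=1+t^{4r+6}A'+\cdots$, where
\[
A'=\sum_i\big(E_i^2A-2E_iAE_i+AE_i^2\big)=\sum_i2\,\omega(Aw_i,w_i)\,E_i.
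\]
The new coefficients are admissible, because $A$ is $u$-positive and $w_i\in u^\perp$. This completes the induction. The last assertion follows from Corollary~\ref{cor:positive}.
\end{proof}

\section{Level considerations}\label{sec:level}

By \eqref{eq:depth} we already have examples arbitrarily deep in the filtration. To place one at a given level we use a standard construction.

Let $F$ be the free group on $b_1,b_2$, and put $z_1=b_2$ and $z_{k+1}=[b_1,z_k]$. Then
\begin{equation}\label{eq:z}
z_k\notin F_{k+1}.
\end{equation}
To check this classical fact, take $u(b_1)=1$, $u(b_2)=0$ and a $u$-cocycle $c$ of $F$ with $c(b_2)=1$. By \eqref{eq:comm} and induction, $c(F_{k+1})\subset t^kR$, whereas $c(z_k)=(e^t-1)^{k-1}$.

Let $\rho:\pi\to F$ kill all the $a_p$, fix $b_2$, and send every other $b_p$ to $b_1$. It factors through $\pi_1(\Sigma)$.

\begin{lemma}\label{lem:push}
For each $k\ge2$ there is an $h_k\in\J(k)-\J(k+1)$ that is trivial in $\Mod(\Sigma)$.
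\end{lemma}

\begin{proof}
Pushing $D$ around a loop gives a class that is trivial in $\Mod(\Sigma)$. For the appropriate direction of the push, it acts on $\pi_1(\Sigma)$ as conjugation by that loop \cite[Section~4.2]{FM}. It lies in $\J(2)$, since $H_1(\Sigma_1)=H_1(\Sigma)$. Let $P_1,P_2$ be such classes for $b_1,b_2$, and put
\[
h_2=P_2,\qquad h_{k+1}=[P_1,h_k].
\]
Then $h_k\in\J(k)$ by \eqref{eq:and}, and $h_k$ acts on $\pi_1(\Sigma)$ as conjugation by $z_{k-1}$. Thus $\rho\big(h_k(b_1)b_1^{-1}\big)=z_k^{-1}$, and \eqref{eq:z} shows that $h_k\notin\J(k+1)$.
\end{proof}

\chapter{The main theorem}

\begin{theorem}\label{main}
For all $g\ge2$ and $k\ge2$ there is an $f\in\J(k)-\J(k+1)$ such that, for every $n\ne0$, the power $f^n$ extends to no handlebody bounded by $\Sigma$.
\end{theorem}

\begin{proof}
Take $f=h_kf_k$. Since $f_k\in\J(k+1)$ by \eqref{eq:depth}, Lemma~\ref{lem:push} gives $f\in\J(k)-\J(k+1)$. On $\Sigma$ the homeomorphism $f^n$ is isotopic to $f_k^n$, which extends to no handlebody by Theorem~\ref{thm:positive}.
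\end{proof}

This proves Jorgensen's theorem. The factor $h_k$ is invisible in $\Mod(\Sigma)$, however, and one may want to prescribe the level there as well. For that it is enough to push a handle in place of the disk.

\begin{theorem}\label{closed}
If $g\ge3$, then the homeomorphism of Theorem~\ref{main} can be chosen with image in $\J_0(k)-\J_0(k+1)$.
\end{theorem}

\begin{proof}
Let $G$ be the quotient of $\pi$ by the relation $[a_g,b_g]=1$. It is the fundamental group of $\Sigma_1$ with the boundary of the last handle collapsed to a point. For $z\in F$, let $C_z$ be the automorphism of $G$ that sends $x$ to $z^{-1}xz$ for $x\in\{a_g,b_g\}$ and fixes the other generators. The map $z\mapsto C_z$ is a homomorphism.

Each $C_z$ is induced by a mapping class: replace the last handle by a disk, push that disk around the appropriate loop, and restore the handle. This class lies in $\J(2)$, since $G$ and $\pi$ have the same abelianization. Taking commutators as in Lemma~\ref{lem:push}, we obtain an $h\in\J(k)$ that induces $C_z$ for $z=z_{k-1}$. Put $f=hf_k\in\J(k)$.

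We first check the level. A class with image in $\J_0(k+1)$ acts on $\pi_1(\Sigma)/\pi_1(\Sigma)_{k+1}$ by an inner automorphism, so it carries $\ker\rho$ into $\rho^{-1}(F_{k+1})$. Now $\rho$ factors through $G$ and kills $b_gb_1^{-1}$, but
\[
\rho\big(h(b_gb_1^{-1})\big)=z^{-1}b_1zb_1^{-1}=z^{-1}z_kz\notin F_{k+1}.
\]
So neither $h$ nor $f$ has image in $\J_0(k+1)$.

Suppose that $f^n$, with $n\ne0$, extends to a handlebody with Lagrangian $L$. Let $\Pi$ be the projection onto the two coordinates $a_g,b_g$, and let $L_0=L\cap\ker\Pi$. Then $\dim L_0\ge g-2\ge1$. For $u\in L_0$, every $u$-cocycle factors through $G$ by \eqref{eq:comm}, and \eqref{eq:conj} gives
\[
M_u(h)=1+(e^{tu(z)}-1)\Pi.
\]
If $u(z)=0$ for some nonzero $u\in L_0$, then $M_u(f)=M_u(f_k)$. So $f$ is $u$-positive, contrary to Corollary~\ref{cor:positive}.

Otherwise $L_0$ is a line, spanned by some $u$ with $u(z)\ne0$. (This can happen only for $g=3$ and $k=2$.) Then $M_u(f^n)=1+t\,nu(z)\Pi+\cdots$, so $\Pi(L)\subset L$ by Proposition~\ref{prop:extend}. But $\dim\Pi(L)=g-1\ge2$, so $\Pi(L)$ is the whole plane $\Pi(V)$, on which $\omega$ does not vanish. This is again a contradiction.
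\end{proof}

Theorem~\ref{closed} fails for $g=2$. There the Torelli group of the closed surface is generated by separating twists \cite{Pow}, so $\J_0(2)=\J_0(3)$. The classes $f_r$ still lie arbitrarily deep in genus 2, the case that was left open in \cite{Jor} and is covered by \cite{MS}.

The earlier methods give further information that we have not pursued. Those of Jorgensen and Hain show that failure to extend is generic in a suitable sense, and that of Maher and Schleimer also excludes nontrivial compression bodies.

\end{document}
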